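\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\pe}{\psi^{\eta}}
\newcommand{\pes}{\psi^{\eta*}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title{Sharp corrector estimates for diffusion-homogenization limits of linear transport, for all ratios of the two scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

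\begin{document}
\maketitle

\begin{abstract}
We study linear transport with mean free path $\eps$ in a medium of period $\alpha$. For $\eps\ll\alpha$, Bal, Ben Abdallah and Puel obtained a first-order expansion with remainder $o(\alpha+\eps/\alpha)$, assuming smooth data, symmetric coefficients and an adjoint equilibrium independent of position. We prove the optimal remainder $O(\alpha^2+(\eps/\alpha)^2)$ in the $L^2$ operator norm. No symmetry is needed, and both equilibria may depend on position. This follows from an expansion whose error is exactly of order $\alpha^2+\eps^2$, whatever the ratio $\eps/\alpha$, for measurable kernels with Lipschitz, drift-free local equilibria. We also obtain the expected limit when $\alpha\ll\eps$.

We then examine the no-drift conditions. Without any such condition, the approximation converges for every medium if and only if $\eps\gg\alpha/|\log\alpha|$. For analytic conservative media, the absence of local and global drift is necessary and sufficient for an expansion of the original form.
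\end{abstract}

\section{Setting of the problem}

Two small lengths govern the propagation of particles in a strongly scattering periodic medium. The mean free path $\eps$ produces a diffusion limit, and the period $\alpha$ produces a homogenization limit. We take $\alpha,\eps\in(0,1]$, put $\eta=\eps/\alpha$, and ask how accurately the particle density is described by a homogenized diffusion and its first correctors.

Let $Y=\R^d/\Z^d$, and let $\nu$ be a probability measure on a compact set $V\subset\R^d$. The density $f$ solves
\begin{equation}\label{eq:tr}
v\cdot\nabla_xf+\eps f+\frac1\eps(\Sigma_\alpha-\mu^\eta K_\alpha)f=\eps S\qquad\text{in }\R^d\times V.
\end{equation}
The subscript $\alpha$ means evaluation at $y=x/\alpha$, and
\[
Kf(y,v)=\int_V\sigma(y,v',v)f(y,v')\,d\nu(v'),\qquad Q=\Sigma-K.
\]
The number $\mu^\eta$ is the criticality eigenvalue of the cell. It is the unique number for which the operator
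\[
T^\eta=\eta\, v\cdot\nabla_y+\Sigma-\mu^\eta K
\]
and its transpose $T^{\eta*}$ have positive null functions $\pe$ and $\pes$ on $Y\times V$. We call the medium \emph{conservative} if $Q^*\psi^*=0$ for a function $\psi^*=\psi^*(v)$ bounded above and below by positive constants. Then $\mu^\eta=1$, and \eqref{eq:tr} is the equation studied in \cite{BBP}.

The case $\eta=1$ is well understood, including correctors and drift \cite{AB,Ba1,Ba2,GM}. For $\eta\ll1$, the limit was obtained by Sentis \cite{Se} when the equilibria are independent of $y$, and by Ben Abdallah, Puel and Vogelius \cite{BPV} when $\psi^*=1$. The closest work is that of Bal, Ben Abdallah and Puel \cite[Theorem 2.1]{BBP}. They computed the correctors of order $\alpha$ and $\eta$, with an $L^2$ remainder $o(\alpha+\eta)$. Their source is smooth, and their medium is smooth, conservative, and even both in position and in velocity. They left open the case where $\psi^*$ depends on $y$. They also expected that, for $\eta\to\infty$, one should find the diffusion limit of the homogenized transport equation of \cite{DG}. For isotropic scattering and $\alpha=\eps^\beta$, Bardos and Hutridurga \cite{BH} proved weak convergence results that cover $\beta>2$, and $\beta\le2$ in dimension one.

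Our purpose is to find the exact size of the error, for all $L^2$ sources and all $\eta\in(0,\infty)$, and to decide which structural hypotheses are needed. We use the Floquet--Bloch approach to operator estimates of Birman and Suslina \cite{BS}, whose corrector for elliptic operators has the same three-term structure as ours. A large drift is kept in the effective resolvent, as in \cite{PSSZ} for convolution operators. The factorization by the equilibrium comes from \cite{AB}, and the compactness method for the cell problems comes from \cite{BPV,BBP}.

The difficulty is uniformity in $\eta$. As $\eta\to0$, the spectral gap of $T^\eta$ closes, while the Bloch parameter enters with a coefficient much larger than the gap. In the absence of local drift, we use a pair of $\eta$-dependent norms in which this perturbation is nevertheless regular. With local drift, the gap may be exponentially small, and this is the worst that can happen.

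Section \ref{sec:main} states the results, and Section \ref{sec:apriori} contains the estimates on the cell. Section \ref{sec:eps} expands the transport solution. The dependence on $\eta$ of the cell functions and of the densities is studied in Sections \ref{sec:aux} and \ref{sec:dens}. The proofs are completed in Section \ref{sec:proof}. Two classical results are recalled in the Appendix.

\section{Main results}\label{sec:main}

Let $H=L^2(Y\times V;\C)$, with the bilinear pairing $\la f,g\ra=\int fg\,dy\,d\nu$. A star on an operator denotes transposition, and $\|\cdot\|$ denotes an $L^2$ norm or the associated operator norm. The positive constants $c,C$ depend only on $\nu$ and on the medium. We use the following {\bf Assumptions}.
\begin{itemize}
\item[(H1)] The measure $\nu$ is not carried by an affine hyperplane. For some $\gamma\in(0,1]$, we have $\nu(|v\cdot\xi|\le t)\le Ct^\gamma$ for all $|\xi|=1$ and $t>0$.
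\item[(H2)] The coefficients $\sigma$ and $\Sigma$ are measurable, and bounded above and below by positive constants.
\item[(H3)] There are local equilibria $\psi(y,v)$ and $\psi^*(y,v)$, bounded above and below by positive constants and Lipschitz in $y$ uniformly in $v$, with $Q\psi=0$, $Q^*\psi^*=0$ and $\int_V\psi\psi^*d\nu=1$. They generate \emph{no local drift}:
\begin{equation}\label{eq:nodrift}
\int_Vv\,\psi\psi^*\,d\nu=0,\qquad\int_V\psi^*\,v\cdot\nabla_y\psi\,d\nu=0 .
\end{equation}
\item[(H4)] The functions $\sigma$, $\Sigma$, $\nabla_y\psi$ and $\nabla_y\psi^*$ are Lipschitz in $y$, uniformly in the velocities.
\end{itemize}
Assumptions (H1) and (H2) are in force throughout. In a conservative medium we always take $\psi^*=\psi^*(v)$, and the second condition in \eqref{eq:nodrift} then follows from the first. Both conditions hold if $\nu$, $\psi$ and $\psi^*$ are even in $v$.

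We normalize the global equilibria by $\la1,\pes\ra=\la\pe,\pes\ra=1$. The \emph{global drift} is $b^\eta=\la v\pe,\pes\ra$. The vector-valued cell functions $\chi^\eta$ and $\chi^{\eta*}$ solve
\[
T^\eta\chi^\eta=(v-b^\eta)\pe,\qquad T^{\eta*}\chi^{\eta*}=(v-b^\eta)\pes,\qquad\la\chi^\eta,\pes\ra=\la\pe,\chi^{\eta*}\ra=0 .
\]
All these objects are constructed in Section \ref{sec:apriori}. They define a quadratic form, a cubic form and an effective operator:
\begin{gather*}
D^\eta(\xi)=\la(v\cdot\xi)\chi^\eta\cdot\xi,\pes\ra,\qquad E^\eta(\xi)=\la(v\cdot\xi)\chi^\eta\cdot\xi,\chi^{\eta*}\cdot\xi\ra,\\
\Hc^\eta=1+\eps^{-1}b^\eta\cdot\nabla-D^\eta(\nabla).
\end{gather*}

We also need cell averages of an arbitrary source $S\in L^2(\R^d\times V)$. Let $\hat S$ be its unitary Fourier transform in $x$, and let $\Omega_\alpha=[-\pi/\alpha,\pi/\alpha]^d$. The Bloch transform
\[
S_\xi(y,v)=\sum_{m\in\Z^d}\hat S(\xi+2\pi m/\alpha,v)\,e^{2\pi im\cdot y},\qquad\xi\in\Omega_\alpha,
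\]
is unitary onto $L^2(\Omega_\alpha;H)$. For $\phi\in H$, let $[S,\phi]$ be the function of $x$ with Fourier transform $1_{\Omega_\alpha}(\xi)\la S_\xi,\phi\ra$. If $S=\mathcal S(x,x/\alpha,v)$ and the spectrum of $\mathcal S$ in $x$ lies in $\Omega_\alpha$, then $[S,\phi]$ is the usual average $\la\mathcal S(x,\cdot,\cdot),\phi\ra$. If $n(x)$ has its spectrum in $\Omega_\alpha$, then
\begin{equation}\label{eq:band}
(n\phi_\alpha)_\xi=\hat n(\xi)\phi,\qquad\|n\phi_\alpha\|=\|n\|\,\|\phi\| .
\end{equation}

The first-order approximation of $f$ is
\begin{equation}\label{eq:F}
F=(n^{0,\eta}+\eps n^{1,\eta})\,\pe_\alpha-\eps\chi^\eta_\alpha\cdot\nabla n^{0,\eta},
\end{equation}
where
\[
\Hc^\eta n^{0,\eta}=[S,\pes],\qquad\Hc^\eta n^{1,\eta}=-\dv[S,\chi^{\eta*}]-E^\eta(\nabla)n^{0,\eta}.
\]
We measure its error by $\Ec(\alpha,\eps)=\sup_{\|S\|=1}\|f-F\|$.

\begin{theorem}\label{th:unif}
{\rm(a)} Under {\rm(H1)--(H3)}, for all $\alpha,\eps\in(0,1]$,
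\[
c\,(\alpha^2+\eps^2)\le\Ec(\alpha,\eps)\le C\,(\alpha^2+\eps^2).
\]
{\rm(b)} Under {\rm(H1)} and {\rm(H2)} alone, $\Ec(\alpha,\eps)\le Ce^{C\alpha/\eps}(\alpha^2+\eps^2)$.

\smallskip\noindent
{\rm(c)} Let $\nu$ be even and satisfy {\rm(H1)}, and let $(\alpha_j,\eps_j)\to0$. Then $\Ec(\alpha_j,\eps_j)\to0$ for every medium satisfying {\rm(H2)} if and only if
\[
\frac{\eps_j|\log\alpha_j|}{\alpha_j}\to\infty .
\]
When this fails, there is a counterexample that is analytic and conservative, with $b^\eta=0$.
\end{theorem}

For $\eta\le1$ the cell functions can be replaced by functions independent of $\eta$. This gives the sharp form of the theorem of \cite{BBP}.

\begin{theorem}\label{th:small}
Assume {\rm(H1)--(H4)}. Let $\psi^0=\rho^0(y)\psi$, $\psi^1$, $\theta(y)$, their starred counterparts, and the forms $D^0,D^1,E^0$ be given by Proposition \ref{prop:small}. They are independent of $\alpha$ and $\eps$. With $\Hc^0=1+\eps^{-1}b^\eta\cdot\nabla-D^0(\nabla)$, define
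\begin{gather*}
\Hc^0n^{0,0}=[S,\psi^{0*}],\qquad\Hc^0n^{0,1}=[S,\psi^{1*}]+D^1(\nabla)n^{0,0},\\
\Hc^0n^{1,-1}=-\dv[S,\theta^*\psi^*]-E^0(\nabla)n^{0,0},\\
F^0=n^{0,0}\psi^0_\alpha+\eta\big(n^{0,0}\psi^1_\alpha+n^{0,1}\psi^0_\alpha\big)+\alpha\big(n^{1,-1}\psi^0_\alpha-(\theta\psi)_\alpha\cdot\nabla n^{0,0}\big).
\end{gather*}
Then, for $0<\eps\le\alpha\le1$ and every $S\in L^2(\R^d\times V)$,
\begin{equation}\label{eq:small}
\|f-F^0\|\le C\,(\alpha^2+\eta^2)\,\|S\| .
\end{equation}
If the medium is conservative and $\psi$ is not independent of $y$, then also
\[
\sup_{\|S\|=1}\|f-F^0\|\ge c\,(\alpha^2+\eta^2).
\]
\end{theorem}

For the opposite regime, consider the homogeneous medium with coefficients $\sigma^\infty=\int_Y\sigma\,dy$ and $\Sigma^\infty=\int_Y\Sigma\,dy$. By uniqueness, its cell quantities depend neither on $y$ nor on $\eta$. We mark them with the superscript $\infty$. Thus $D^\infty$ is the classical diffusion coefficient of the averaged transport equation.

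\begin{theorem}\label{th:large}
Assume {\rm(H1)} and {\rm(H2)}, and let $n^\infty$ solve
\[
\big(1+\eps^{-1}b^\eta\cdot\nabla-D^\infty(\nabla)\big)n^\infty=\int_VS\psi^{\infty*}d\nu .
\]
There is a function $\varpi(\eta)$, tending to $0$ as $\eta\to\infty$, such that for $0<\alpha\le\eps\le1$,
\[
\|f-n^\infty\psi^\infty\|\le C\big(\eps+\varpi(\eta)\big)\|S\| .
\]
If $\sigma$ and $\Sigma$ have bounded $y$-derivatives up to order $d$, one may take $\varpi(\eta)=\eta^{-\gamma/2}$.
\end{theorem}

The last result characterizes the analytic media that admit an expansion like that of \cite{BBP}, with densities independent of the small parameters.

\begin{theorem}\label{th:iff}
Assume {\rm(H1)} and {\rm(H2)}. Let the medium be conservative, with $y\mapsto\sigma(y,\cdot,\cdot)\in L^\infty(V\times V)$ real analytic. Let $Q\psi=0$ and $\int_V\psi\psi^*d\nu=1$. Fix a nonzero source $S=S(x)\in L^2(\R^d)$ with compact spectrum. The following are equivalent.
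\begin{itemize}
\item[(i)] There are $0<\rho\in C^1(Y)$, $\vartheta\in C^1(Y;\R^d)$, $0\ne n\in H^2(\R^d)$ and $n'\in L^2(\R^d)$, independent of $\alpha$ and $\eta$, such that, as $(\alpha,\eta)\to0$,
\[
\big\|f-\big((n+\alpha n')\rho_\alpha-\alpha\vartheta_\alpha\cdot\nabla n\big)\psi_\alpha\big\|=O(\eta)+o(\alpha).
\]
\item[(ii)] $\int_Vv\,\psi\psi^*d\nu=0$ on $Y$, and $b^\eta=0$ for all sufficiently small $\eta$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:drift}
The drift $b^\eta$ is kept exactly in these theorems because it is divided by $\eps$. Suppose that $\nu$ is even and that the medium is invariant under the simultaneous reversal of position and velocities. Then $\pe$ and $\pes$ are even in $(y,v)$, while $\chi^\eta$ and $\chi^{\eta*}$ are odd. Hence $b^\eta=0$ and $E^\eta=0$.
\end{remark}

\begin{remark}\label{rem:BBP}
The hypotheses of \cite{BBP} imply (H1)--(H4) and $b^\eta=0$. Take $S=\mathcal S(x,x/\alpha,v)$ with $\mathcal S=\sum_m\mathcal S_m(x,v)e^{2\pi im\cdot y}$, and replace the brackets in $F^0$ by ordinary cell averages. By the formulas of Proposition \ref{prop:small}, we obtain the expansion of \cite[Theorem 2.1]{BBP}. The sign of the term containing $\theta$ is misprinted in that statement, and ours is the one derived in Section 4 of that paper. We show in Section \ref{sec:proof} that the remainder is at most
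\[
C(\alpha^2+\eta^2)\sum_m\|\mathcal S_m\|_{H^2(\R^d;L^2(V))}.
\]
Moreover, $n^{0,1}=0$ in that setting.
\end{remark}

\begin{remark}
Theorem \ref{th:unif}(a) requires no continuity of $\sigma$. We do not claim that the Lipschitz condition on the equilibria is minimal. We also do not know whether analyticity can be dropped from Theorem \ref{th:iff}.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

We write
\[
\ell=\min(\eta,1),\qquad u_V=\int_Vu\,d\nu,\qquad\T_p=v\cdot(\nabla_y+ip),\qquad\T=\T_0 .
\]
All transport operators on the cell have domain $\{f\in H:\T f\in H\}$. Differentiating the first identity in \eqref{eq:nodrift} and using the second gives $\int_V\psi\T\psi^*d\nu=0$. The assumptions are therefore invariant under transposition, and we freely use the transposed version of each statement.

\subsection{Global equilibria}

\begin{proposition}\label{prop:eq}
The eigenvalue $\mu^\eta$ and the normalized equilibria exist and are unique. They satisfy $c\le\mu^\eta\le C$ and $e^{-C/\ell}\le\pe,\pes\le e^{C/\ell}$.
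\end{proposition}

\begin{proof}
Let $\mathcal K=(\eta\T+\Sigma)^{-1}K$. For integrable $f\ge0$, integration along characteristics gives
\[
c\int_0^\infty e^{-t\sup\Sigma}f_V(y-\eta tv)\,dt\le\mathcal Kf(y,v)\le C\int_0^\infty e^{-t\inf\Sigma}f_V(y-\eta tv)\,dt .
\]
Let $m_-$ and $m_+$ be the images of $e^{-t\sup\Sigma}dt\,d\nu$ and $e^{-t\inf\Sigma}dt\,d\nu$ under $(t,v)\mapsto tv$. Let $m_\pm^\eta$ be their images on $Y$ under $x\mapsto\eta x$. Then
\[
c\,m_-^\eta*f_V\le(\mathcal Kf)_V\le C\,m_+^\eta*f_V .
\]

Splitting $V$ at $|v\cdot\kappa|=|\kappa|^{1/2}$ and using (H1), we find $|\hat m_+(\kappa)|\le C(1+|\kappa|)^{-\gamma/2}$. Summing the Fourier series, we see that $(m_+^\eta)^{*N}$ has a density bounded by $C^N\ell^{-d}$ for every integer $N>2d/\gamma$.

By (H1), $\nu^{\otimes d}$-almost every $d$-tuple of velocities is a basis, so $m_-^{*d}$ is absolutely continuous. The convolution of two bounded integrable functions is continuous. Hence $m_-^{*2d}\ge c\,dx$ on some ball of radius $2r$. By induction, $m_-^{*2dn}\ge c^ndx$ on a ball of radius $nr$. Choose $n\le C/\ell$ with $\eta nr\ge\sqrt d$ and $N=2dn>2d/\gamma$. A ball of radius $\eta nr$ contains at least $c(\eta nr)^d$ points of each translate of $\Z^d$. Thus $(m_-^\eta)^{*N}\ge c^ndy$, and
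\begin{equation}\label{eq:doeblin}
e^{-C/\ell}\la f,1\ra\le\mathcal K^{N+1}f\le e^{C/\ell}\la f,1\ra .
\end{equation}

By Proposition \ref{prop:birk}, $\mathcal K^{N+1}$ has a unique ray of nonnegative eigenfunctions. Since $\mathcal K$ preserves this ray, we obtain $\pe=\mu^\eta\mathcal K\pe$. Integrating the equation gives $\la\Sigma\pe,1\ra=\mu^\eta\la K\pe,1\ra$, which bounds $\mu^\eta$. The transposed problem is solved in the same way, and pairing the two positive solutions shows that the eigenvalues agree. The pointwise bounds follow from \eqref{eq:doeblin} and the normalizations.
\end{proof}

\subsection{Cell estimates in an arbitrary medium}

Put
\[
A=\ell^{-2}T^\eta,\qquad Pf=\la f,\pes\ra\pe,\qquad W=z+i\ell^{-1}v\cdot p,\qquad\tau=(z+|p|^2)^{1/2}.
\]
Let $Gg$ be the solution $f$ of $Af=(1-P)g$ with $Pf=0$. We consider norms on $H$, equivalent to the usual one for each $\eta$, with $\|\cdot\|\le\|\cdot\|_X$ and $\|\cdot\|_Z\le C\|\cdot\|$. The following four estimates, in which $M\ge1$, are all that the expansion requires.
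\begin{itemize}
\item[(E1)] $\|\pe\|_X\le M$, \ $|\la g,\pes\ra|\le M\|g\|_Z$, \ and \ $\|v_jf\|_Z\le M\ell\|f\|_X$.
\item[(E2)] $G$ is well defined and $\|Gg\|_X\le M\|g\|_Z$.
\item[(E3)] $D^\eta(\xi)\ge|\xi|^2/M$ for $\xi\in\R^d$.
\item[(E4)] For $0<z\le1$ and $p\in(\eta/\ell)[-\pi,\pi]^d$, the operator $A+W$ is invertible. For each $\tau_0\in(0,1]$, we have $\|(A+W)^{-1}\|\le M(\tau_0)$ whenever $\tau\ge\tau_0$.
\end{itemize}

\begin{proposition}\label{prop:gen}
Estimates {\rm(E1)--(E4)} hold with $\|\cdot\|_X=\|\cdot\|_Z=\|\cdot\|$, $M=e^{C/\ell}$ and $M(\tau_0)=M\tau_0^{-2}$.
\end{proposition}

\begin{proof}
Here $\lesssim$ means inequality up to a factor $e^{C/\ell}$, which absorbs powers of $\ell$. Proposition \ref{prop:eq} gives (E1). For $f=\pe u$ we have
\[
T^\eta f=\pe(\eta\T u+Q^\eta u),\qquad Q^\eta u=\frac{\mu^\eta}{\pe}\int_V\sigma(y,v',v)\pe(y,v')(u-u')\,d\nu(v'),
\]
where $u'=u(y,v')$. Using $2\re\bar u(u-u')=|u-u'|^2+|u|^2-|u'|^2$ and $T^{\eta*}\pes=0$, we obtain the usual dissipation identity
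\begin{equation}\label{eq:diss}
\re\la T^\eta f,\pes\bar u\ra=\frac{\mu^\eta}2\int\sigma(y,v',v)\pe(y,v')\pes(y,v)|u-u'|^2\,dy\,d\nu\,d\nu' .
\end{equation}
If $(A+W)f=g$, with $p$ real and $0\le z\le1$, this identity and then the equation give
\begin{equation}\label{eq:en}
\|u-u_V\|^2+z\|u\|^2\lesssim\|g\|\|u\|,\qquad\|\eta\T u+i\ell\,v\cdot p\,u\|^2\lesssim\|g\|^2+\|g\|\|u\| .
\end{equation}
For $z>0$, both $A+W$ and its transpose are thus bounded below. So $A+W$ is invertible, and $\|(A+W)^{-1}\|\lesssim1/z$.

By (H1), $|v\cdot\kappa|\ge c|\kappa|$ on a set of measure at least $1/2$. For $\zeta\in L^2(V)$ and $\kappa\ne0$, it follows that
\begin{equation}\label{eq:avg}
|\zeta_V|\le C\|\zeta-\zeta_V\|+C|\kappa|^{-1}\|(v\cdot\kappa)\zeta\| .
\end{equation}
Apply this to the $m$-th Fourier coefficient of $u$ in $y$, with $\kappa=2\pi\eta m+\ell p$. In the range of (E4) we have $|\kappa|\ge\ell|p|$. If $|p|\ge\tau_0/2$, then \eqref{eq:en} gives $\|u\|\lesssim\tau_0^{-2}\|g\|$. Otherwise $z\ge\tau_0^2/2$. This proves (E4).

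For $p=0$ and $z=0$, the same argument on the modes $m\ne0$ gives
\[
\|u-\la u,1\ra\|^2\lesssim\|g\|^2+\|g\|\|u\| .
\]
If $Pf=0$, then $\|u\|\lesssim\|u-\la u,1\ra\|$, and hence $\|f\|\lesssim\|Af\|$. Thus $A$ has closed range and kernel $\C\pe$. By the transposed statement, its range is $\ker P$. This proves (E2).

Finally, $u=\chi^\eta\cdot\xi/\pe$ solves $\eta\T u+Q^\eta u=(v-b^\eta)\cdot\xi$, and the left-hand side of \eqref{eq:diss} equals $D^\eta(\xi)$. Integrate the equation over $Y$. Since $\nu$ is not carried by an affine hyperplane,
\[
c|\xi|^2\le\|(v-b^\eta)\cdot\xi\|^2\le\|Q^\eta u\|^2\lesssim\|u-u_V\|^2\lesssim D^\eta(\xi).\qedhere
\]
\end{proof}

The next lemma is a Schur complement computation.

\begin{lemma}\label{lem:schur}
Assume {\rm(E1)} and {\rm(E2)}. For $z\ge0$, $p\in\C^d$ and $\tau\le cM^{-2}$, the formulas
\[
\Phi=(1+GW)^{-1}\pe,\qquad\la g,\Phi^*\ra=\la(1+WG)^{-1}g,\pes\ra,\qquad s=\la W\Phi,\pes\ra
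\]
define holomorphic functions of $p$. They satisfy
\begin{gather}
(A+W)\Phi=s\pe,\qquad\la\Phi,\pes\ra=1,\label{eq:Phi}\\
(A+W)G(1+WG)^{-1}g=g-\la g,\Phi^*\ra\pe,\label{eq:reg}\\
\Phi=\pe-i\ell\chi^\eta\cdot p+O(\tau^2),\qquad\Phi^*=\pes-i\ell\chi^{\eta*}\cdot p+O(\tau^2)\quad\text{in }H,\label{eq:Phiexp}\\
s=z+i\ell^{-1}b^\eta\cdot p+D^\eta(p)-i\ell E^\eta(p)+O(\tau^4).\label{eq:sexp}
\end{gather}
The implied constants, and the norms of $\ell\chi^\eta$, $\ell\chi^{\eta*}$, $\ell^{-1}b^\eta$, $D^\eta$, $\ell E^\eta$ and $G(1+WG)^{-1}$, are at most $CM^C$.
\end{lemma}

\begin{proof}
By (E1), $\|Wf\|_Z\le CM\tau\|f\|_X$. The two Neumann series therefore converge, in $X$ and in $Z$ respectively. Identities \eqref{eq:Phi} and \eqref{eq:reg} follow from $AG=1-P$ and $PG=0$. Since also $GP=0$, we have
\begin{equation}\label{eq:GW}
GW\pe=i\ell\chi^\eta\cdot p,\qquad\la WGg,\pes\ra=i\ell\la g,\chi^{\eta*}\cdot p\ra .
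\end{equation}
This gives \eqref{eq:Phiexp}. The first three terms of the series for $s$ are
\[
z+i\ell^{-1}b^\eta\cdot p,\qquad D^\eta(p),\qquad-i\ell E^\eta(p)-z\la\ell\chi^\eta\cdot p,\ell\chi^{\eta*}\cdot p\ra .
\]
This gives \eqref{eq:sexp}. Each of the stated bounds is a product of bounds from (E1) and (E2).
\end{proof}

\subsection{Uniform estimates without local drift}

In this subsection we assume (H3). Let $\Pi f=\psi\int_Vf\psi^*d\nu$. This projection is orthogonal for the weight $\omega=\psi^*/\psi$. Condition \eqref{eq:nodrift} says that $\Pi\T_p\Pi=0$, a structural condition familiar from hypocoercivity \cite{DMS}. We choose
\[
\|f\|_X=\|f\|+\ell^{-1}\|(1-\Pi)f\|,\qquad\|g\|_Z=\|\Pi g\|+\ell\|g\| .
\]

\begin{proposition}\label{prop:unif}
With these norms, {\rm(E1)--(E4)} hold with $M$ and $M(\tau_0)$ independent of $\eta\in(0,\infty)$.
\end{proposition}

Proposition \ref{prop:gen} proves this for $\eta$ bounded away from $0$. We therefore take $\eta=\ell\le1$ and set
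\[
\mu^\eta=1+\eta^2\lambda^\eta,\qquad B_\eta(p)=\eta^{-1}\T_p+\eta^{-2}Q,\qquad\text{so that}\qquad A+W=B_\eta(p)-\lambda^\eta K+z .
\]
The computation \eqref{eq:diss}, made at fixed $y$, gives
\begin{equation}\label{eq:locdiss}
\re\int_V(Qf)\,\omega\bar f\,d\nu\ge c\int_V|(1-\Pi)f|^2d\nu .
\end{equation}
Hence $Q$ has a uniformly bounded inverse $Q^{-1}$ on $\ker\Pi$. Define $L_p$ on $H^1(Y)$ by
\[
\int_Y(L_p\rho)\phi\,dy=\la Q^{-1}\T_p(\rho\psi),\T_{-p}(\phi\psi^*)\ra,\qquad L=L_0 .
\]
The operator $L$ is in divergence form, with real bounded coefficients. It is uniformly elliptic, by (H1) and by \eqref{eq:locdiss} applied to $Q^{-1}(\psi\,v\cdot\xi)$. We also put $w=\int_V\psi^*K\psi\,d\nu$. The proof of the proposition rests on three lemmas.

\begin{lemma}\label{lem:gard}
For $p\in\C^d$ with $|\im p|\le1$,
\begin{equation}\label{eq:gard}
\re\la B_\eta(p)f,\omega\bar f\ra\ge c\|f\|_X^2-C\|f\|^2 .
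\end{equation}
For every sufficiently large fixed $\Lambda$, the operator $B_\eta(p)+\Lambda$ is invertible and
\begin{equation}\label{eq:stab}
\|f\|_X\le C\|(B_\eta(p)+\Lambda)f\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Write $f=\rho(y)\psi+\eta h$ with $\Pi h=0$. By \eqref{eq:locdiss}, the collision term contributes at least $c\|h\|^2$. The transport term contributes $-\eta^{-1}\int e|f|^2$, where $e=\frac12\T\omega+\omega\,v\cdot\im p$. This function is bounded, and $\int_Ve\psi^2d\nu=0$ by \eqref{eq:nodrift}. The transport term is thus bounded by $C\|\rho\|\|h\|+C\eta\|h\|^2\le C\|f\|\|h\|$, which proves \eqref{eq:gard}. Since $|\la g,\omega\bar f\ra|\le C\|g\|_Z\|f\|_X$, we obtain \eqref{eq:stab}. The transposed estimate gives surjectivity.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\eta_j\to0$ and $p_j\to p$ in $\R^d$. Let $f_j$ be bounded in $H$, and assume that $g_j=B_{\eta_j}(p_j)f_j$ satisfies $\Pi g_j\rightharpoonup r(y)\psi$ and $\eta_jg_j\rightharpoonup q$. Then, along a subsequence, $f_j\to\rho\psi$ strongly, with $\rho\in H^1(Y)$, and
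\[
\eta_j^{-1}(1-\Pi)f_j\rightharpoonup Q^{-1}\big(q-\T_p(\rho\psi)\big),\qquad L_p\rho=r-\int_V\psi^*\T_pQ^{-1}q\,d\nu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stab}, $h_j=\eta_j^{-1}(1-\Pi)f_j$ is bounded. So is $\T_{p_j}f_j=\eta_jg_j-Qh_j$. Hence $u_j=f_j/\psi$ satisfies $\|u_j-(u_j)_V\|\le C\eta_j$ and $\|\T u_j\|\le C$. By \eqref{eq:avg}, the Fourier modes $|m|>R$ of $(u_j)_V$ have total norm at most $C(\eta_j+1/R)$. A subsequence of $u_j$ therefore converges strongly to some $\rho(y)$. Since $v\cdot\nabla\rho\in H$, we have $\rho\in H^1(Y)$.

Extracting again, let $h_j\rightharpoonup h$. Then $\T_p(\rho\psi)+Qh=q$. For smooth $\phi(y)$, condition \eqref{eq:nodrift} gives $\la g_j,\phi\psi^*\ra=-\la h_j,\T_{-p_j}(\phi\psi^*)\ra$. The limit of this identity is the weak form of the equation for $\rho$.
\end{proof}

\begin{lemma}\label{lem:limit}
As $\eta\to0$, we have $\lambda^\eta\to\lambda^0$, and $\pe\to\psi^0=\rho^0\psi$ and $\pes\to\psi^{0*}=\rho^{0*}\psi^*$ in $H$. The functions $\rho^0,\rho^{0*}\in H^1(Y)$ are continuous and positive, and
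\[
L\rho^0=\lambda^0w\rho^0,\qquad L^*\rho^{0*}=\lambda^0w\rho^{0*}.
\]
Moreover, let $\rho\in H^1(Y)$ solve $(L_p-\lambda^0w+z)\rho=s\rho^0$, with $p\in\R^d$, $z\ge0$ and $s\in\C$. Then $u=\rho/\rho^0$ satisfies
\begin{equation}\label{eq:ground}
\|(\nabla+ip)u\|^2+z\|u\|^2\le C\re\Big(s\int_Y\rho^{0*}\bar\rho\,dy\Big).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1:} $\lambda^\eta$ is bounded. Write $\pe=\rho\psi+\eta h$ with $\Pi h=0$. For small $\eta$, \eqref{eq:gard} gives $\lambda^\eta\la K\pe,\omega\pe\ra\ge-C\|\rho\|^2$. By positivity, $\la K\pe,\omega\pe\ra\ge c\|\rho\|^2$. Hence $\lambda^\eta\ge-C$.

For the upper bound we use a logarithmic test, in the manner of Donsker and Varadhan \cite{DV}. Put $u=\pe/\psi$, $t=\log(u'/u)$ and
\[
d\varsigma=\sigma(y,v',v)\psi(y,v')\psi^*(y,v)\,dy\,d\nu\,d\nu' .
\]
The marginals of $\varsigma$ in $(y,v)$ and in $(y,v')$ both have density $\Sigma\psi\psi^*$, so $\int t\,d\varsigma=0$. Multiply $T^\eta\pe=0$ by $\psi\psi^*/\pe$ and integrate. With the second identity in \eqref{eq:nodrift}, we get
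\[
\mu^\eta\int e^t\,d\varsigma=|\varsigma|-\eta\la\T(\psi\psi^*),\log u\ra\le|\varsigma|+C\eta\int|t|\,d\varsigma .
\]
The inequality uses $\int_V\T(\psi\psi^*)\,d\nu=0$. Let $I=\int(e^t-1-t)\,d\varsigma\ge\frac12\int t_+^2\,d\varsigma$. Then $\int|t|\,d\varsigma=2\int t_+\,d\varsigma\le C\sqrt I$, and
\[
\mu^\eta(|\varsigma|+I)\le|\varsigma|+C\eta\sqrt I\le|\varsigma|+I+C\eta^2 .
\]
Hence $\lambda^\eta\le C$.

\smallskip
{\bf Step 2:} subsequential limits. Take a sequence along which $\lambda^\eta\to\lambda^0$. Apply Lemma \ref{lem:comp} to $\pe/\|\pe\|$, and its transpose to $\pes/\|\pes\|$. The limits give nonzero, nonnegative solutions of the two eigenvalue equations. By Proposition \ref{prop:ell}, these solutions are continuous and positive. The normalized equilibria therefore converge along a subsequence.

\smallskip
{\bf Step 3:} proof of \eqref{eq:ground}. Apply Proposition \ref{prop:ell} to the real and imaginary parts of $e^{ip\cdot y}\rho$. It shows that $\rho$ is bounded, so all products below lie in $H^1\cap L^\infty$. Let $\mathfrak l_p$ be the bilinear form of $L_p-\lambda^0w$, and let $\mathsf A$ be its principal matrix. The Leibniz rule gives
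\begin{multline*}
\re\mathfrak l_p(\rho^0u,\rho^{0*}\bar u)=\re\int_Y\rho^0\rho^{0*}\,\mathsf A(\nabla+ip)u\cdot\overline{(\nabla+ip)u}\,dy\\
+\tfrac12\mathfrak l_0(\rho^0,\rho^{0*}|u|^2)+\tfrac12\mathfrak l_0(\rho^0|u|^2,\rho^{0*}).
\end{multline*}
The last two terms vanish, and \eqref{eq:ground} follows. In particular, the kernel of $L-\lambda^0w$ is $\C\rho^0$, and similarly for the transpose. Pairing positive eigenfunctions shows that $\lambda^0$ does not depend on the sequence. Thus the whole family converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
Lemma \ref{lem:limit} and \eqref{eq:stab} give $\|\pe\|_X\le C$, $\|\pes\|\le C$ and $\|(1-\Pi^*)\pes\|\le C\eta$. Together with $\Pi v_j\Pi=0$, this proves (E1). In particular, $P$ is uniformly bounded in $Z$.

Suppose that (E2) fails. Then there are $\eta_j\to0$ and $f_j$ with $\|f_j\|_X=1$, $Pf_j=0$ and $\|Af_j\|_Z\to0$. By Lemma \ref{lem:comp}, a subsequence converges to $\rho\psi$, where $(L-\lambda^0w)\rho=0$ and $\int\rho\rho^{0*}=0$. Thus $\rho=0$. But then \eqref{eq:stab} gives $\|f_j\|_X\le C(\|Af_j\|_Z+\|f_j\|)\to0$, a contradiction.

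Suppose that (E4) fails for some $\tau_0$. Lemma \ref{lem:comp} now produces a nonzero solution of $(L_p-\lambda^0w+z)\rho=0$, with $p\in[-\pi,\pi]^d$, $z\ge0$ and $(p,z)\ne0$. This contradicts \eqref{eq:ground}, because $\|(\nabla+ip)u\|\ge|p|\|u\|$.

To prove (E3), apply Lemma \ref{lem:schur} with $z=0$ and a fixed small real $p$. By \eqref{eq:Phi} and Lemma \ref{lem:comp}, every sequence $\eta_j\to0$ has a subsequence along which $(\Phi,s)\to(\rho\psi,s^0)$, with
\[
(L_p-\lambda^0w)\rho=s^0\rho^0,\qquad\int_Y\rho\rho^{0*}dy=1 .
\]
By \eqref{eq:ground}, $\re s^0\ge c|p|^2$. In view of \eqref{eq:sexp}, every limit point $D$ of the bounded family $D^\eta$ satisfies $D(p)\ge c|p|^2-C|p|^4$ for small $p$. By homogeneity, $D(p)\ge c|p|^2$.
\end{proof}

\section{Expansion in $\eps$}\label{sec:eps}

The natural expansion parameter is $\delta=\eps/\ell=\max(\alpha,\eps)$.

\begin{proposition}\label{prop:exp}
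Assume {\rm(E1)--(E4)}. Then \eqref{eq:tr} has a unique solution in $L^2$, and for some $\tau_0=cM^{-C}$,
\begin{equation}\label{eq:two}
\delta^2\|(A+\delta^2)^{-1}(1-P)\|\le\Ec(\alpha,\eps)\le\big(CM^C+M(\tau_0)\big)\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
The Bloch transform turns \eqref{eq:tr} into
\[
(A+W)f_\xi=\delta^2S_\xi,\qquad z=\delta^2,\quad p=\delta\xi,\quad\xi\in\Omega_\alpha .
\]
These parameters lie in the range of (E4), with $\tau^2=\delta^2(1+|\xi|^2)\ge\delta^2$. This gives existence and uniqueness.

In the rest of the proof, implied constants are at most $CM^C$. The symbol of $\Hc^\eta$ is $a=1+i\eps^{-1}b^\eta\cdot\xi+D^\eta(\xi)$. By (E3) and Lemma \ref{lem:schur},
\begin{equation}\label{eq:a}
\frac1a=O\Big(\frac{\delta^2}{\tau^2}\Big),\qquad\frac{\ell E^\eta(p)}{\delta^2a}=O(\tau).
\end{equation}
Since $\eps\xi=\ell p$, formulas \eqref{eq:band} and \eqref{eq:F} give
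\begin{equation}\label{eq:Fxi}
aF_\xi=\Big(1+\frac{i\ell E^\eta(p)}{\delta^2a}\Big)\la S_\xi,\pes\ra\pe-i\ell\la S_\xi,\chi^{\eta*}\cdot p\ra\pe-i\ell\la S_\xi,\pes\ra\chi^\eta\cdot p .
\end{equation}

Let $\tau\le\tau_0=cM^{-C}$. Formula \eqref{eq:sexp} reads $s=\delta^2a-i\ell E^\eta(p)+O(\tau^4)$. Hence $s\ne0$ and
\[
\frac{\delta^2}s=\frac1a\Big(1+\frac{i\ell E^\eta(p)}{\delta^2a}+O(\tau^2)\Big).
\]
By \eqref{eq:Phi} and \eqref{eq:reg},
\[
f_\xi=\frac{\delta^2}s\la S_\xi,\Phi^*\ra\Phi+\delta^2G(1+WG)^{-1}S_\xi .
\]
Inserting \eqref{eq:Phiexp} and comparing with \eqref{eq:Fxi}, we find
\[
\|f_\xi-F_\xi\|=O\big(\tau^2/|a|+\delta^2\big)\|S_\xi\|=O(\delta^2)\|S_\xi\| .
\]

For $\tau\ge\tau_0$, we have $\|f_\xi\|\le M(\tau_0)\delta^2\|S_\xi\|$ by (E4). Also $\|F_\xi\|=O(\delta^2(1+\tau)/\tau^2)\|S_\xi\|$ by \eqref{eq:a} and \eqref{eq:Fxi}. This proves the upper bound.

The operator $S_\xi\mapsto f_\xi-F_\xi$ is norm continuous in $\xi$. So $\Ec$ is at least its norm at $\xi=0$, where it equals
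\[
\delta^2(A+\delta^2)^{-1}-P=\delta^2(A+\delta^2)^{-1}(1-P).\qedhere
\]
\end{proof}

\section{Expansion of the auxiliary functions}\label{sec:aux}

\subsection{The regime $\eta\to0$}

Here we assume (H3) and (H4). With $\psi^0$ and $\psi^{0*}$ as in Lemma \ref{lem:limit}, set
\[
h^0=-Q^{-1}\T\psi^0,\qquad h^{0*}=Q^{*-1}\T\psi^{0*},\qquad\beta=\la vh^0,\psi^{0*}\ra+\la v\psi^0,h^{0*}\ra .
\]

\begin{proposition}\label{prop:small}
For $0<\eta\le1$, we have
\begin{align*}
\pe&=\psi^0+\eta\psi^1+O(\eta^2),&\eta\chi^\eta&=\theta\psi+O(\eta),\\
\pes&=\psi^{0*}+\eta\psi^{1*}+O(\eta^2),&\eta\chi^{\eta*}&=\theta^*\psi^*+O(\eta),\\
D^\eta&=D^0+\eta D^1+O(\eta^2),&\eta E^\eta&=E^0+O(\eta),
\end{align*}
where the expansions of functions hold in $H$ and $D^0$ is positive definite. Moreover, $(1-\Pi)\psi^1=h^0$ and $(1-\Pi^*)\psi^{1*}=h^{0*}$. The functions $\theta$ and $\theta^*$ are determined by $\int\theta\rho^{0*}=\int\theta^*\rho^0=0$ and
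\begin{align*}
(L-\lambda^0w)\theta&=\int_V\psi^*\big(vh^0-\T Q^{-1}(v\psi^0)\big)d\nu-\beta\rho^0,\\
(L^*-\lambda^0w)\theta^*&=\int_V\psi\big(vh^{0*}+\T Q^{*-1}(v\psi^{0*})\big)d\nu-\beta\rho^{0*}.
\end{align*}
With $\chi^0=Q^{-1}(v\psi^0-\T(\theta\psi))$ and $\chi^{0*}=Q^{*-1}(v\psi^{0*}+\T(\theta^*\psi^*))$,
\begin{align*}
D^0(\xi)&=\la(v\cdot\xi)\psi^0,\chi^{0*}\cdot\xi\ra+\la(v\cdot\xi)h^0,\psi^*\theta^*\cdot\xi\ra,\\
E^0(\xi)&=\la(v\cdot\xi)\psi\,\theta\cdot\xi,\chi^{0*}\cdot\xi\ra+\la(v\cdot\xi)\chi^0\cdot\xi,\psi^*\theta^*\cdot\xi\ra .
\end{align*}
If $\nu$, $\sigma$ and $\Sigma$ are invariant under reversal of all velocities, then $\psi^1=h^0$, $\psi^{1*}=h^{0*}$ and $D^1=0$.
\end{proposition}

All these expansions come from a single one, for the resolvent. Fix $\Lambda$ as in Lemma \ref{lem:gard}, large enough that $L_p+\Lambda$ is coercive for all complex $|p|\le1$.

\begin{lemma}\label{lem:res}
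Uniformly for $p\in\C^d$ with $|p|\le1$, and in the operator norm of $H$,
\[
R_\eta(p):=(B_\eta(p)+\Lambda)^{-1}=R^0(p)+\eta R^1(p)+O(\eta^2).
\]
Here $R^0(p)g=\psi\,(L_p+\Lambda)^{-1}\int_Vg\psi^*d\nu$, and the bounded operator $R^1(p)$ is given by \eqref{eq:R1}.
\end{lemma}

\begin{proof}
Let $\|g\|=1$, $\rho\psi=R^0(p)g$ and $h=-Q^{-1}\T_p(\rho\psi)$. By (H4), the operator $Q^{-1}(1-\Pi)=(Q+\Pi)^{-1}-\Pi$ on $L^2(V)$ is Lipschitz in $y$. So are the coefficients of $L_p$. Hence $\|\rho\|_{H^2}+\|h\|+\|\T_ph\|\le C$. A direct computation gives
\[
(B_\eta(p)+\Lambda)\big(R_\eta(p)g-\rho\psi-\eta h\big)=e:=(1-\Pi)(g-\T_ph)-\eta\Lambda h .
\]
Since $\Pi e=0$ and $\|e\|\le C$, we have $\|e\|_Z\le C\eta$. By \eqref{eq:stab},
\[
\|R_\eta(p)g-\rho\psi-\eta h\|_X\le C\eta .
\]

We gain a further power of $\eta$ by duality. For $\|g^*\|=1$, let $\rho^*$ and $h^*=Q^{*-1}\T_{-p}(\rho^*\psi^*)$ be the corresponding functions for the transposed problem. The transposed estimate gives $(1-\Pi^*)R_\eta(p)^*g^*=\eta h^*+O(\eta^2)$. Therefore
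\[
\la R_\eta(p)g-\rho\psi-\eta h,g^*\ra=\la e,R_\eta(p)^*g^*\ra=\eta\la g-\T_ph,h^*\ra+O(\eta^2).
\]
This is the assertion, with
\begin{equation}\label{eq:R1}
\la R^1(p)g,g^*\ra=\la h,g^*\ra+\la g,h^*\ra-\la\T_ph,h^*\ra .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
It suffices to consider small $\eta$. For $g\in H$ with $\la g,\psi^{0*}\ra\ne0$, define on $H\times\C$ the operator
\[
\mathcal M_g(f,t)=\big(f-R^0(0)(\Lambda f+\lambda^0Kf+tg),\ \la f,\psi^{0*}\ra\big).
\]
It is a compact perturbation of the identity. An element of its kernel has $f=\rho\psi$ and $(L-\lambda^0w)\rho=t\int_Vg\psi^*d\nu$. Pairing with $\rho^{0*}$ gives $t=0$. Then $\rho\in\C\rho^0$, and $\la f,\psi^{0*}\ra=0$ forces $\rho=0$. So $\mathcal M_g$ is invertible.

\smallskip
{\bf Step 1:} the equilibria. The pair $(\pe/\la\pe,\psi^{0*}\ra,\lambda^\eta)$ solves
\[
f-R(\Lambda+\lambda K)f=0,\qquad\la f,\psi^{0*}\ra=1,
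\]
with $R=R_\eta(0)$, and it converges to $(\psi^0,\lambda^0)$. The derivative of this system in $(f,\lambda)$ at the limit is $\mathcal M_{K\psi^0}$. By the implicit function theorem, the pair is an analytic function of $R_\eta(0)$. Lemma \ref{lem:res} then gives its expansion up to $O(\eta^2)$. The same holds for the transpose. Normalizing, we obtain the expansions of $\pe$, $\pes$ and $\lambda^\eta$.

\smallskip
{\bf Step 2:} the other functions. For $z=0$ and small complex $p$, equation \eqref{eq:Phi} is the linear system
\[
\Phi-R_\eta(p)(\Lambda\Phi+\lambda^\eta K\Phi+s\pe)=0,\qquad\la\Phi,\pes\ra=1
\]
for $(\Phi,s)$. Its operator has the form $\mathcal M^0(p)+\eta\mathcal M^1(p)+O(\eta^2)$, where $\mathcal M^0$ is continuous and $\mathcal M^0(0)=\mathcal M_{\psi^0}$. Hence $(\Phi,s)$ has an expansion up to $O(\eta^2)$, uniformly for $p$ in a fixed polydisc. By Cauchy's formula, so do its Taylor coefficients in $p$. These include $\eta\chi^\eta$, $b^\eta/\eta$, $D^\eta$ and $\eta E^\eta$, by \eqref{eq:Phiexp} and \eqref{eq:sexp}. The transposed system gives $\eta\chi^{\eta*}$. The positivity of $D^0$ follows from (E3).

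\smallskip
{\bf Step 3:} identification. Lemma \ref{lem:comp}, applied to the equilibria, gives $(1-\Pi)\psi^1=h^0$ and $(1-\Pi^*)\psi^{1*}=h^{0*}$. Hence $b^\eta/\eta\to\beta$. Now apply the lemma to $\eta\chi^\eta$, for which
\[
q=v\psi^0,\qquad r=\int_Vvh^0\psi^*d\nu-\beta\rho^0+\lambda^0w\theta .
\]
The limit has the form $\theta\psi$, the function $\theta$ solves the stated equation, and $(1-\Pi)\chi^\eta\rightharpoonup\chi^0$. The starred statements follow by transposition. By \eqref{eq:GW}, we also have $D^\eta(\xi)=\la(v\cdot\xi)\pe,\chi^{\eta*}\cdot\xi\ra$. Using $\Pi v_j\Pi=0$, we pass to the limit in this expression and in $\eta E^\eta$ to obtain $D^0$ and $E^0$.

\smallskip
{\bf Step 4:} even media. Let $Jf(y,v)=f(y,-v)$. The local equilibria are even by uniqueness. In \eqref{eq:R1}, the functions $h$ and $h^*$ are then odd, and the last term vanishes. Thus $JR^0J=R^0$ and $JR^1J=-R^1$. Conjugation by $J$ therefore reverses the sign of the first-order perturbation in Step 1, and then in Step 2. By uniqueness, $\psi^1$ and $\psi^{1*}$ are odd, and the first-order terms of $\lambda^\eta$ and $s$ vanish. This gives $\Pi\psi^1=0$, $\Pi^*\psi^{1*}=0$ and $D^1=0$.
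\end{proof}

\subsection{The regime $\eta\to\infty$}

\begin{proposition}\label{prop:large}
Under {\rm(H1)} and {\rm(H2)}, there is a function $\varpi$ as in Theorem \ref{th:large} such that, for $\eta\ge1$,
\[
|\mu^\eta-\mu^\infty|+\|\pe-\psi^\infty\|+\|\pes-\psi^{\infty*}\|+|b^\eta-b^\infty|+|D^\eta-D^\infty|\le C\varpi(\eta).
\]
\end{proposition}

\begin{proof}
Put $\mathcal Q=\Sigma-\mu^\infty K$ and $\mathcal Q^\infty=\Sigma^\infty-\mu^\infty K^\infty$. Let $\phi(v)$ be $\psi^\infty$ or a component of $\chi^\infty$. Its equation shows that it is bounded. The function $g=(\mathcal Q-\mathcal Q^\infty)\phi$ has zero average over $Y$. Hence $e=(1+\eta\T)^{-1}g$ satisfies
\[
\|e\|^2=\sum_{m\ne0}\int_V\frac{|\hat g(m,v)|^2}{1+4\pi^2\eta^2(v\cdot m)^2}\,d\nu\longrightarrow0,
\]
by (H1) and dominated convergence. If the coefficients have $d$ bounded derivatives, then $|\hat g(m,v)|\le C|m|^{-d}$. A dyadic decomposition in $|v\cdot m|/|m|$ then gives $\|e\|^2\le C\eta^{-\gamma}$. Let $\varpi$ be the sum of these finitely many norms $\|e\|$ and of their transposed analogues.

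Since $(\eta\T+\mathcal Q)(\phi-e)=\mathcal Q^\infty\phi+(1-\mathcal Q)e$, we have
\[
T^\eta(\phi-e)=\mathcal Q^\infty\phi+(\mu^\infty-\mu^\eta)K\phi+O(\varpi).
\]
Take $\phi=\psi^\infty$ and pair with $\pes$. This gives $\mu^\eta-\mu^\infty=O(\varpi)$. Then (E2), which is uniform for $\eta\ge1$, gives $(1-P)\psi^\infty=O(\varpi)$. With the transposed statement and the normalizations, we obtain the estimates for $\pes$, $\pe$ and $b^\eta$. Taking $\phi=\chi^\infty$ and using (E2) again gives $\chi^\eta-\chi^\infty=O(\varpi)$, and hence the estimate for $D^\eta$.
\end{proof}

\section{Estimates on the densities}\label{sec:dens}

\begin{proposition}\label{prop:dens}
In the setting of Theorem \ref{th:small}, $\|F-F^0\|\le C(\eta^2+\alpha\eta)\|S\|$. In the setting of Theorem \ref{th:large}, $\|F-n^\infty\psi^\infty\|\le C(\eps+\varpi(\eta))\|S\|$.
\end{proposition}

\begin{proof}
Let $\|S\|=1$, so that $\|[S,\phi]\|\le\|\phi\|$. The symbols of all three effective operators have real part at least $c(1+|\xi|^2)$. Their inverses are therefore uniformly bounded from $H^k$ to $H^{k+2}$, however large the drift is. The drift terms cancel in their differences.

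For $\eta\le1$, Proposition \ref{prop:small} gives $\Hc^\eta=\Hc^0-\eta D^1(\nabla)+O(\eta^2)$ as operators from $H^{k+2}$ to $H^k$. Consequently,
\[
\|\Hc^\eta(n^{0,\eta}-n^{0,0}-\eta n^{0,1})\|\le C\eta^2,\qquad\|\Hc^\eta(\eta n^{1,\eta}-n^{1,-1})\|_{H^{-1}}\le C\eta .
\]
Thus $n^{0,\eta}=n^{0,0}+\eta n^{0,1}+O(\eta^2)$ in $H^2$, and $\eta n^{1,\eta}=n^{1,-1}+O(\eta)$ in $H^1$. Insert these expansions, and those of $\pe$ and $\eta\chi^\eta$, into \eqref{eq:F}. Since $\eps=\alpha\eta$, the first assertion follows from \eqref{eq:band}.

For $\eta\ge1$, the correctors in \eqref{eq:F} are $O(\eps)$. By Proposition \ref{prop:large}, $n^{0,\eta}$ differs by $O(\varpi)$ from the part of $n^\infty$ with spectrum in $\Omega_\alpha$. The remaining part of $n^\infty$ is $O(\alpha^2)$, because $n^\infty$ is bounded in $H^2$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:unif}]
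The upper bounds in (a) and (b) follow from Proposition \ref{prop:exp}, combined with Propositions \ref{prop:unif} and \ref{prop:gen} respectively.

For the lower bound in (a), we use \eqref{eq:two}. Suppose that $\|(A+z_j)^{-1}(1-P)\|\to0$ along some $\eta_j>0$ and $z_j\in(0,1]$. The plane spanned by $1$ and $v_1$ contains a nonzero $\zeta\in\ker P$, and $\|(A+z_j)\zeta\|\le C\ell^{-2}\|\zeta\|$. This forces $\eta_j\to0$. Choose a nonzero $r\in L^2(Y)$ with $\int r\rho^{0*}=0$. Then $(1-P)(r\psi)\to r\psi$, while $f_j=(A+z_j)^{-1}(1-P)(r\psi)\to0$. Lemma \ref{lem:comp} gives $r=0$, a contradiction.

We turn to (c). The bound in (b) is at most $C\eps^2$ if $\eta\ge1$, and at most $C\alpha^{2-C/(\eta|\log\alpha|)}$ if $\eta\le1$. So the condition is sufficient.

Conversely, suppose that $\eta|\log\alpha|\le N$ along a subsequence. Along it, $\eta\to0$ and $\eps^2\ge\eta^2e^{-2N/\eta}$. Take $\Sigma$ constant and
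\[
\sigma(y,v',v)=\Sigma\,\big(1-c_0v_1\sin4\pi y_1\big),\qquad c_0=\frac1{2\max_V|v|}.
\]
This medium is conservative, with $\pes=1$, and $b^\eta=0$ by Remark \ref{rem:drift}. Substitution shows that $\pe$ is a multiple of
\[
\exp\Big(\frac{c_0\Sigma\cos4\pi y_1}{4\pi\eta}\Big).
\]
Each cell thus contains two wells, and we use the standard two-well quasimode. Let $\zeta(y_1)$ be smooth, with $\zeta(y_1+\frac12)=-\zeta(y_1)$ and $\zeta=1$ for $|y_1|\le\frac18$. Then $g=\zeta\pe$ satisfies $Pg=0$ and $T^\eta g=\eta v_1\zeta'\pe$. The cosine is nonpositive on the support of $\zeta'$, and is at least $\frac12$ for $|y_1|\le\frac1{12}$. Hence $\|T^\eta g\|\le Ce^{-c_1\Sigma/\eta}\|g\|$, with $c_1=c_0/(8\pi)$. Since $\delta^2(A+\delta^2)^{-1}=\eps^2(T^\eta+\eps^2)^{-1}$, estimate \eqref{eq:two} gives
\[
\Ec(\alpha,\eps)\ge\frac{\eps^2}{\eps^2+Ce^{-c_1\Sigma/\eta}} .
\]
If $c_1\Sigma>2N$, the right-hand side tends to $1$ along the subsequence.
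\end{proof}

\begin{proof}[Proof of Theorems \ref{th:small} and \ref{th:large}]
The upper bounds follow from Theorem \ref{th:unif} and Proposition \ref{prop:dens}. It remains to prove the lower bound in Theorem \ref{th:small}.

In a conservative medium, $\pes=\psi^{0*}$ and $\psi^{1*}=0$. The fiber of $S\mapsto f-F^0$ at $\xi=0$ is
\[
g\mapsto\alpha^2(A+\alpha^2)^{-1}(1-P)g+\la g,\psi^{0*}\ra\,e,\qquad e=\pe-\psi^0-\eta\psi^1 .
\]
Its norm on $\ker P$ is at least $c\alpha^2$, by the preceding proof. It maps $\pe$ to $e$, so it suffices to show that $\|e\|\ge c\eta^2$.

Since $Q\psi^1=-\T\psi^0$, we have $\la e,T^{\eta*}\phi\ra=\eta^2\la\psi^1,\T\phi\ra$ for every $\phi$ in the domain of $\T$. The desired bound follows unless $\T\psi^1=0$. In that case $\psi^1$ is independent of $y$, because $v\cdot m\ne0$ almost everywhere for each $m\ne0$. Averaging $Q\psi^1=-\T\psi^0$ over $Y$ then gives $(\Sigma^\infty-K^\infty)\psi^1=0$. The averaged medium is conservative, so $\psi^1\in\C\psi^\infty$. The normalization $\la\psi^1,\psi^{0*}\ra=0$ forces $\psi^1=0$. Then $\T\psi^0=0$, and $\psi=\psi^0/\int_V\psi^0\psi^*d\nu$ is independent of $y$, which was excluded.
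\end{proof}

\begin{proof}[Proof of the assertions in Remark \ref{rem:BBP}]
We have $\psi^{1*}=0$ and, by Proposition \ref{prop:small}, $D^1=0$. Hence $n^{0,1}=0$. Split $\mathcal S=\mathcal S'+\mathcal S''$, where $\mathcal S'$ contains the $x$-frequencies in $\Omega_\alpha$. For $\mathcal S'$ the brackets are cell averages, and \eqref{eq:small} applies. For $\mathcal S''$ we have
\[
\sum_m\|\mathcal S''_m\|\le C\alpha^2\sum_m\|\mathcal S_m\|_{H^2(\R^d;L^2(V))}.
\]
Its contribution to $f$ obeys the same bound, since the solution operator is uniformly bounded by Theorem \ref{th:small}. So does its contribution to the expansion, since $\psi^0$, $\psi^1=h^0$ and $\theta\psi$ are bounded when the coefficients are smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Proposition \ref{prop:birk}, applied to $\Sigma^{-1}K$ at fixed $y$, gives the local equilibrium $\psi$, bounded above and below. By \eqref{eq:locdiss}, the operator $f\mapsto Qf+\int_Vf\psi^*d\nu$ is invertible on $L^2(V)$. It is also invertible on $L^\infty(V)$, because $K$ maps $L^2(V)$ into $L^\infty(V)$. This operator is analytic in $y$ and sends $\psi$ to $1$. Hence $\psi$ and the local drift $U=\int_Vv\,\psi\psi^*d\nu$ are analytic in $y$.

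Assume (ii). Then Theorem \ref{th:small} applies. For small $\alpha$ and $\eta$, its densities are independent of the parameters, and $n^{0,0}\ne0$. The functions $\rho^0$ and $\theta$ are smooth by elliptic regularity. This gives (i).

Assume (i), and first take $\eta=\alpha^2$. Integrating \eqref{eq:tr} against $\psi^*$ shows that the current $j=\int_Vvf\psi^*d\nu$ satisfies $\|\dv j\|\le C\eps$. By (i),
\[
j=\big((n+\alpha n')\rho_\alpha-\alpha\vartheta_\alpha\cdot\nabla n\big)U_\alpha+o(\alpha)\qquad\text{in }L^2 .
\]
Test $\dv j$ against $\alpha\phi\zeta_\alpha$, with $\phi\in C_c^\infty(\R^d)$ and $\zeta\in C^\infty(Y)$. We obtain
\begin{equation}\label{eq:test}
\int\phi\,(n+\alpha n')(\rho U\cdot\nabla\zeta)_\alpha+\alpha\int\Big(n\nabla\phi\cdot(\rho\zeta U)_\alpha-\phi\,\nabla n\cdot\big(\vartheta\,(U\cdot\nabla\zeta)\big)_\alpha\Big)=o(\alpha).
\end{equation}
Letting $\alpha\to0$ gives $\int_Y\rho U\cdot\nabla\zeta=0$, that is, $\dv(\rho U)=0$. Thus $\rho U\cdot\nabla\zeta$ is the Laplacian of a bounded periodic function. Since $\phi n\in H^2$, two integrations by parts show that the part of the first integral containing $n$ is $O(\alpha^2)$. The part containing $n'$ is $o(\alpha)$. Dividing \eqref{eq:test} by $\alpha$ and passing to the limit, we find
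\[
\sum_{k=1}^d\int\phi\,\partial_kn\,dx\int_Y\big(\rho U_k\zeta+\vartheta_k\,U\cdot\nabla\zeta\big)dy=0 .
\]
The derivatives of a nonzero function in $H^1(\R^d)$ are linearly independent. Hence $\dv(\vartheta_kU)=\rho U_k$ for every $k$. Together with $\dv(\rho U)=0$, this says that
\[
(U\cdot\nabla)\Theta=0,\qquad\Theta(y)=y-\vartheta(y)/\rho(y).
\]
The map $\Theta$ of the torus is homotopic to the identity, so $\int_Y\det\nabla\Theta\,dy=1$. Thus $\nabla\Theta$ is invertible on a nonempty open set, on which $U$ must vanish. By analyticity, $U=0$ on $Y$.

Theorem \ref{th:small} now applies and gives $\|f-n^{0,0}\psi^0_\alpha\|\le C(\alpha+\eta)$. Suppose that $b^\eta\ne0$ for some small $\eta$, and let $\alpha\to0$ with $\eta$ fixed. The symbol of $\Hc^0$ tends to infinity almost everywhere, so $n^{0,0}\to0$ in $L^2$. Hence $\limsup\|f\|\le C\eta$. On the other hand, (i) gives $\liminf\|f\|\ge c\|n\|-C\eta$. These bounds are incompatible for small $\eta$, and (ii) follows.
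\end{proof}

\appendix
\section{Previous results}

\begin{proposition}[Birkhoff \cite{Bi}]\label{prop:birk}
Let $\mathcal K$ be a linear operator on $L^1$ of a probability space. Assume that $a\int f\le\mathcal Kf\le b\int f$ for all $f\ge0$, where $0<a\le b$. Then $\mathcal K$ has a nonzero nonnegative eigenfunction, unique up to a positive factor, and its eigenvalue is positive.
\end{proposition}

\begin{proposition}[{\cite[Theorems 8.8, 8.20 and 8.24]{GT}}]\label{prop:ell}
Let $\mathcal L$ be a uniformly elliptic operator in divergence form on $\R^d$, all of whose coefficients, including those of lower order, are real, bounded and measurable. Let $u\in H^1_{\rm loc}$ solve $\mathcal Lu=g$.
\begin{itemize}
\item[(i)] If $g$ is bounded, then $u$ is locally H\"older continuous.
\item[(ii)] If $g=0$ and $u\ge0$, then $u$ is everywhere positive or identically zero.
\item[(iii)] If the coefficients are Lipschitz and $g\in L^2_{\rm loc}$, then $u\in H^2_{\rm loc}$. Its $H^2$ norm on a ball is controlled by $\|u\|_{H^1}+\|g\|_{L^2}$ on a larger ball.
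\end{itemize}
\end{proposition}

\begin{thebibliography}{99}
\bibitem{AB} G. Allaire and G. Bal, \emph{Homogenization of the criticality spectral equation in neutron transport}, ESAIM: M2AN 33 (1999), 721--746.
\bibitem{Ba1} G. Bal, \emph{First-order corrector for the homogenization of the criticality eigenvalue problem in the even parity formulation of the neutron transport}, SIAM J. Math. Anal. 30 (1999), 1208--1240.
\bibitem{Ba2} G. Bal, \emph{Homogenization of a spectral equation with drift in linear transport}, ESAIM: COCV 6 (2001), 613--627.
\bibitem{BBP} G. Bal, N. Ben Abdallah and M. Puel, \emph{A corrector theory for diffusion-homogenization limits of linear transport equations}, SIAM J. Math. Anal. 44 (2012). We refer to the version arXiv:1201.4424.
\bibitem{BH} C. Bardos and H. Hutridurga, \emph{Simultaneous diffusion and homogenization asymptotic for the linear Boltzmann equation}, arXiv:1605.01610.
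\bibitem{BPV} N. Ben Abdallah, M. Puel and M. S. Vogelius, \emph{Diffusion and homogenization limits with separate scales}, Multiscale Model. Simul. 10 (2012), 1148--1179.
\bibitem{Bi} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.
\bibitem{BS} M. Sh. Birman and T. A. Suslina, \emph{Homogenization with corrector term for periodic elliptic differential operators}, St. Petersburg Math. J. 17 (2006), 897--973.
\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, \emph{On a variational formula for the principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad. Sci. USA 72 (1975), 780--783.
\bibitem{DG} L. Dumas and F. Golse, \emph{Homogenization of transport equations}, SIAM J. Appl. Math. 60 (2000), 1447--1470.
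\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{GM} T. Goudon and A. Mellet, \emph{Homogenization and diffusion asymptotics of the linear Boltzmann equation}, ESAIM: COCV 9 (2003), 371--398.
\bibitem{PSSZ} A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina, \emph{Homogenization of non-symmetric convolution type operators}, arXiv:2506.07176.
\bibitem{Se} R. Sentis, \emph{Approximation and homogenization of a transport process}, SIAM J. Appl. Math. 39 (1980), 134--141.
\end{thebibliography}

\end{document}
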